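\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sub}{\subseteq}
\newcommand{\impli}{\Rightarrow}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KM}{\mathfrak{KM}}
\newcommand{\aco}{{\rm aco}}
\newcommand{\wk}{{\rm wk}}
\def\epsilon{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{question}[theo]{Question}

\numberwithin{equation}{section}

\title[Subspaces of SWCG spaces]{Subspaces of strongly weakly compactly generated Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 46B50. Secondary: 46B03, 46B20}

\keywords{Strongly weakly compactly generated Banach space; strongly weakly precompactly generated Banach space; measure of weak noncompactness; three-space problem}

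\begin{document}

\begin{abstract}
We characterize the Banach spaces that embed into a strongly weakly compactly generated (SWCG) space, and those that embed into a strongly weakly precompactly generated (SWPG) space, by the existence of a suitable countably subadditive measure of weak noncompactness. We then disprove the characterizations proposed by Kampoukos and Mercourakis and by Rodr\'{i}guez: there is a separable Banach space which is SWCG with respect to a superspace, and so has properties $\KM$ and $\KM_w$, but does not embed into any SWPG space. Further examples show that $\KM$ and $\KM_w$ do not imply strong generation with respect to a superspace, and that these two properties differ for weakly sequentially complete spaces. We also solve the three-space problem for all these classes, by constructing a space without property~$\KM_w$ which has a separable Schur subspace with quotient~$\ell_2$.
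\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a subspace of a real Banach space~$Z$. Following Kampoukos and Mercourakis~\cite{kam-mer}, we call $X$ {\em SWCG with respect to~$Z$} if some weakly compact set $G\sub Z$ satisfies the following condition: given a weakly compact set $A\sub X$ and $\epsilon>0$, we have
\begin{equation}\label{eqn:SG}
	A \sub nG+\epsilon B_Z \quad\text{for some $n\in\N$.}
\end{equation}
For $X=Z$ one gets the {\em strongly weakly compactly generated} ({\em SWCG}) spaces of Schl\"{u}chtermann and Wheeler~\cite{sch-whe}, which are the spaces whose dual ball is metrizable in the Mackey topology. Reflexive spaces, separable Schur spaces and $L_1$ spaces over finite measures are SWCG. If weak compactness of $G$ and~$A$ is replaced by weak precompactness (every sequence has a weakly Cauchy subsequence), we call $X$ {\em SWPG with respect to~$Z$}; for $X=Z$ these are the {\em strongly weakly precompactly generated} ({\em SWPG}) spaces of~\cite{kun-sch}. SWCG spaces are weakly sequentially complete \cite[Theorem~2.5]{sch-whe} and hence SWPG.

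Mercourakis and Stamati~\cite{mer-sta} discovered that a subspace of $L_1[0,1]$ need not be SWCG. This raises the problem of recognizing the subspaces of SWCG spaces from the inside. For weakly compactly generated spaces, the analogous problem was solved by Fabian, Montesinos and Zizler~\cite{fab-mon-ziz} in terms of coverings by {\em $\epsilon$-relatively weakly compact} sets, i.e., bounded sets $M\sub X$ with $\overline{M}^{w^*}\sub X+\epsilon B_{X^{**}}$. Their theorem suggested the first of the two properties below, which is property~(*) of~\cite{kam-mer}. The second one is due to Rodr\'{i}guez~\cite{rod}. It uses {\em $\epsilon$-weakly precompact} sets, i.e., bounded sets in which every sequence has a subsequence $(x_j)_{j\in\N}$ with $\limsup_j x^*(x_j)-\liminf_j x^*(x_j)\leq\epsilon$ for all $x^*\in B_{X^*}$.

\begin{defi}\label{defi:KM}
A Banach space $X$ has {\em property~$\KM$} (resp., {\em $\KM_w$}) if, for each $p\in\N$, there is a sequence $(M_{n,p})_{n\in\N}$ of $\frac1p$-relatively weakly compact (resp., $\frac1p$-weakly precompact) subsets of~$X$ such that each relatively weakly compact (resp., weakly precompact) subset of~$X$ lies in one of its terms.
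\end{defi}

One has the implications
\begin{equation}\label{eqn:chain}
\begin{array}{ccccc}
	\text{subspace of a SWCG space} & \impli & \text{SWCG w.r.t. some $Z$} & \impli & \KM \\[2pt]
	\text{subspace of a SWPG space} & \impli & \text{SWPG w.r.t. some $Z$} & \impli & \KM_w
\end{array}
\end{equation}
and $\KM\impli\KM_w$, see \cite[Proposition~2.15]{kam-mer} and \cite[Proposition~3.3 and Theorem~3.8]{rod}. Kampoukos and Mercourakis asked for an internal characterization of the subspaces of SWCG spaces, with $\KM$ as the natural candidate, and they asked whether the first implication of~\eqref{eqn:chain} can be reversed \cite[Question~2.14 and the discussion following it]{kam-mer}. Rodr\'{i}guez asked whether $\KM_w$ characterizes the subspaces of SWPG spaces, whether it agrees with~$\KM$ for weakly sequentially complete spaces, and whether $\KM_w$ and being SWPG are three-space properties \cite[Questions~3.4, 3.11 and~3.17]{rod}. He also recorded as open the three-space problem for SWCG spaces. As far as we know, the spaces previously shown not to embed into a SWPG space all fail~$\KM_w$. This applies to $\ell_2(\ell_1)$ and the Batt--Hiermeyer space (see~\cite{rod}), and to the Lebesgue--Bochner space with which Ma~\cite[Theorem~3.2]{ma} recently showed that $L_1([0,1],X)$ need not be SWCG when $X$ is.

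Here we answer all the questions of the previous paragraph.

In Section~\ref{section:characterization} we characterize the subspaces of SWCG spaces and of SWPG spaces (Theorem~\ref{theo:characterization}). The sets of Definition~\ref{defi:KM} give rise to a measure of weak noncompactness, and two requirements have to be added. First, this measure must be {\em countably} subadditive. Second, the sets must be uniformly close to weakly (pre)compact sets of bounded functions on~$B_{X^*}$. The superspace is then obtained as a push-out.

Section~\ref{section:tree} contains our main example: {\em there is a separable Banach space which is SWCG with respect to a superspace but does not embed into any SWPG space} (Theorem~\ref{theo:main}). This one space refutes both proposed characterizations and answers \cite[Question~2.14]{kam-mer}. What it lacks is countable subadditivity. The construction rests on a tree space which also yields {\em a Banach space failing~$\KM_w$ that has a separable Schur subspace with quotient~$\ell_2$} (Theorem~\ref{theo:3space}). Thus no property lying between SWCG and~$\KM_w$ is a three-space property.

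In Section~\ref{section:far} we show that the second requirement cannot be dropped either (Theorem~\ref{theo:far}), so that all four implications in~\eqref{eqn:chain} are strict for separable spaces. The main step is the construction of countable $\epsilon$-weakly precompact sets which stay at distance at least~$\frac12$ from the weakly precompact subsets of every superspace. We also obtain a weakly sequentially complete space which has~$\KM_w$ but not~$\KM$.

\subsubsection*{Notation and terminology}

Banach spaces are real, subspaces are closed, and operators are linear and bounded. We put $\N=\{1,2,\dots\}$. The characteristic function of a set~$I$ is~$\chi_I$. For a bounded subset $A$ of a Banach space~$X$, we write $\|A\|:=\sup_{x\in A}\|x\|$ and denote by $\aco(A)$ its absolutely convex hull. The space of bounded sequences in~$X$, with the supremum norm, is $\ell_\infty(X)$. A set function, or a property of sets, is applied to a sequence by applying it to its range. A bounded sequence $(x_j)_{j\in\N}$ is an {\em $\ell_1$-sequence with constant $c>0$} if $\|\sum_j a_jx_j\|\geq c\sum_j|a_j|$ for all finitely supported sequences of scalars. An operator is {\em completely continuous} if it maps weakly null sequences to norm null sequences.

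\section{A characterization of subspaces of SWCG and SWPG spaces}\label{section:characterization}

\subsection{Measures of weak noncompactness}\label{subsection:measures}

For a bounded subset $A$ of a Banach space~$X$ we consider
\begin{align*}
	\gamma(A)&:=\sup\Big|\lim_i\lim_j x_i^*(x_j)-\lim_j\lim_i x_i^*(x_j)\Big|,\\
	\delta(A)&:=\inf\{\epsilon>0: \, A \text{ is $\epsilon$-weakly precompact}\},
\end{align*}
the supremum being taken over all sequences $(x_j)$ in~$A$ and $(x_i^*)$ in~$B_{X^*}$ for which the limits exist. If $\wk(A)$ is the infimum of those $\epsilon>0$ for which $A$ is $\epsilon$-relatively weakly compact, then
\begin{equation}\label{eqn:AC}
	\wk(A)\leq\gamma(A)\leq 2\,\wk(A),
\end{equation}
see \cite[Theorem~2.3]{ang-cas}.

We shall treat the two rows of~\eqref{eqn:chain} simultaneously, using the following dictionary.
\begin{itemize}
\item In the {\em compact case}, {\em small} means relatively weakly compact, {\em strongly generated} means SWCG, and $\mu:=\gamma$.
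\item In the {\em precompact case}, {\em small} means weakly precompact, {\em strongly generated} means SWPG, and $\mu:=\delta$.
\end{itemize}
A statement in which the case is not specified is asserted in both.

\begin{lem}\label{lem:mu}
Let $A$ and $B$ be bounded subsets of a Banach space~$X$.
\begin{enumerate}
\item[(i)] $\mu(A)=0$ if and only if $A$ is small.
\item[(ii)] $\mu(A\cup B)=\max\{\mu(A),\mu(B)\}$, $\mu(A+B)\leq\mu(A)+\mu(B)$, $\mu(\lambda A)=|\lambda|\mu(A)$ for every scalar~$\lambda$, and $\mu(\overline{A})=\mu(A)\leq 2\|A\|$.
\item[(iii)] $\mu(A)$ does not change if it is computed in a superspace of~$X$, and $\mu(T(A))\leq\|T\|\mu(A)$ for every operator $T$ on~$X$.
\item[(iv)] If $A$ contains an $\ell_1$-sequence with constant~$c$, then $\mu(A)\geq 2c$.
\item[(v)] $\mu(\aco(A))\leq\kappa\,\mu(A)$, where $\kappa$ is an absolute constant.
\end{enumerate}
\end{lem}
\begin{proof}
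Part (i) is Grothendieck's double limit criterion for~$\gamma$ and a diagonal argument for~$\delta$. Parts (ii)--(iv) follow from the definitions and the Hahn--Banach theorem. Part (v) is the quantitative Krein theorem of~\cite{fab-haj} for~$\gamma$, and \cite[Theorem~2.3]{rod} for~$\delta$.
\end{proof}

In particular, the set $G$ in~\eqref{eqn:SG} can always be taken absolutely convex and closed.

We also need De Blasi's measure, computed in an injective superspace. Regard $X$ as a subspace of $\ell_\infty(B_{X^*})$ and define
$$
	\omega(A):=\inf\big\{\epsilon>0: \, A\sub L+\epsilon B_{\ell_\infty(B_{X^*})} \text{ for some small } L\sub \ell_\infty(B_{X^*})\big\}.
$$
By Lemma~\ref{lem:mu}, $\mu\leq 2\omega$. Since the spaces $\ell_\infty(\Gamma)$ are isometrically injective, we have $\omega(T(A))\leq\|T\|\omega(A)$ for every operator~$T$, and $\omega(A)$ can be computed using any isometric embedding of~$X$ into any $\ell_\infty(\Gamma)$. For the same reason, $\omega(A)\leq\epsilon$ whenever $A\sub L+\epsilon B_Z$ for a small subset $L$ of some superspace~$Z$.

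Two more known results will be used. The first is the factorization theorem of Davis, Figiel, Johnson and Pe\l czy\'{n}ski~\cite{dav-alt} (see also~\cite{nei} for the precompact case). For the second, see \cite[Lemma~3.18]{rod}.

\begin{lem}\label{lem:DFJP}
If $L$ is a small subset of a Banach space~$Y$, then there exist a Banach space $R$ with small unit ball and an operator from $R$ to~$Y$, of norm at most~$1$, which maps some bounded set onto~$L$.
\end{lem}

\begin{lem}\label{lem:tails}
If $A$ is a weakly precompact subset of an $\ell_1$-sum $(\bigoplus_{i\in\N}Y_i)_{\ell_1}$, then $\sum_{i>n}\|y_i\|\to 0$ as $n\to\infty$, uniformly for $(y_i)_{i\in\N}\in A$.
\end{lem}

\subsection{Scales}\label{subsection:scales}

\begin{defi}\label{defi:scale}
A {\em scale} in a Banach space $X$ is a sequence of bounded absolutely convex sets $B_X\sub M_1\sub M_2\sub\cdots\sub X$. Its {\em gauge} is defined on bounded sets $A\sub X$ by
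$$
	\beta(A):=\inf\{\lambda>0: \, A\sub\lambda M_n \text{ for some } n\in\N\}.
$$
We say that the scale is:
\begin{enumerate}
\item[(i)] {\em $\nu$-bounded}, for $\nu\in\{\mu,\omega\}$, if $\sup_{n}\nu(M_n)<\infty$;
\item[(ii)] {\em absorbing} if $\beta(A)=0$ for every small set $A\sub X$;
\item[(iii)] {\em $\sigma$-subadditive} if, for all $y,x^1,x^2,\ldots\in\ell_\infty(X)$,
$$
	\lim_{m\to\infty}\mu\Big(y-\sum_{k=1}^m x^k\Big)=0
	\quad\Longrightarrow\quad
	\beta(y)\leq\sum_{k=1}^\infty\beta(x^k).
$$
\end{enumerate}
\end{defi}

The gauge of any scale is monotone, homogeneous and finitely subadditive, and $\beta(A)\leq\|A\|$. If the scale is $\nu$-bounded, then
\begin{equation}\label{eqn:domination}
	\nu(A)\leq \beta(A)\cdot\sup_{n}\nu(M_n)
	\quad\text{for every bounded set $A\sub X$.}
\end{equation}
Every $\omega$-bounded scale is $\mu$-bounded. The main result of this section is the following.

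\begin{theo}\label{theo:characterization}
For a Banach space~$X$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $X$ is isomorphic to a subspace of a strongly generated space.
\item[(ii)] $X$ has an $\omega$-bounded $\sigma$-subadditive scale.
\item[(iii)] $X$ is isometric to a subspace of a strongly generated space~$Z$ such that $Z/X$ is the $\ell_1$-sum of a sequence of spaces with small unit ball (i.e., reflexive spaces in the compact case, and spaces not containing~$\ell_1$ in the precompact case).
\end{enumerate}
\end{theo}

Before proving it, we express the other properties of~\eqref{eqn:chain} in the same language.

\begin{lem}\label{lem:absorbing}
Let $(M_n)_{n\in\N}$ be a scale in~$X$, with gauge~$\beta$.
\begin{enumerate}
\item[(i)] If $\beta$ vanishes on small sequences, then the scale is absorbing. In particular, $\sigma$-subadditive scales are absorbing.
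\item[(ii)] Suppose that the scale is absorbing. Let $(F_j)_{j\in\N}$ be non-empty bounded subsets of~$X$ such that every sequence in $\prod_j F_j$ is weakly null. Then $\beta(F_j)\to 0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $A$ is small and $\beta(A)>\epsilon>0$, pick $y_n\in A\setminus\epsilon M_n$ for each~$n$. Then $y=(y_n)_{n\in\N}$ is small and $\beta(y)\geq\epsilon$. For the second assertion, take $x^k=0$ for all~$k$ in Definition~\ref{defi:scale}(iii).

(ii) If $\beta(F_j)>\epsilon>0$ for infinitely many~$j$, choose $d_j\in F_j$ for all~$j$, with $d_j\notin\epsilon M_j$ for infinitely many~$j$. The small set $\{d_j:j\in\N\}$ lies in no $\epsilon M_n$, a contradiction.
\end{proof}

\begin{pro}\label{pro:dictionary}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(i)] $X$ has property $\KM$ (in the compact case) or $\KM_w$ (in the precompact case) if and only if it has a $\mu$-bounded absorbing scale.
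\item[(ii)] $X$ is strongly generated with respect to some superspace if and only if it has an $\omega$-bounded absorbing scale.
\end{enumerate}
\end{pro}
\begin{proof}
(i) Given sets $M_{n,p}$ as in Definition~\ref{defi:KM}, put $M_n:=B_X+\aco(\bigcup_{i\leq n}M_{i,1})$. This scale is $\mu$-bounded by Lemma~\ref{lem:mu} and~\eqref{eqn:AC}. It is absorbing because every multiple of a small set lies in some~$M_n$. Conversely, given such a scale, put $M_{n,p}:=\frac{1}{Cp}M_n$, where $C>\sup_n\mu(M_n)$.

(ii) If $G\sub Z$ is a small absolutely convex set satisfying~\eqref{eqn:SG} for all small $A\sub X$ and all $\epsilon>0$, then $M_n:=X\cap(nG+B_Z)$ defines an absorbing scale with $\omega(M_n)\leq 1$. Conversely, let $Z:=\ell_\infty(B_{X^*})$ and suppose that an absorbing scale satisfies $M_n\sub L_n+CB_Z$, with $L_n$ small and $C>0$. Choose $c_n>0$ with $c_n\|L_n\|\to0$. The set $G:=\overline{\aco}(\bigcup_n c_nL_n)$ is small by Lemma~\ref{lem:mu}. Given $\epsilon>0$, each small set $A\sub X$ lies in some $\frac{\epsilon}{C}M_n$, hence in $mG+\epsilon B_Z$ for some $m\in\N$.
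\end{proof}

\subsection{Construction of the superspace}\label{subsection:pushout}

\begin{proof}[Proof of Theorem~\ref{theo:characterization}]
The implication (iii)$\impli$(i) is trivial.

(i)$\impli$(ii): After renorming the superspace, we may assume that $X$ is isometrically a subspace of a space~$Z$ which is strongly generated by a small absolutely convex set~$G$. The scale $M_n:=X\cap(nG+B_Z)$ is $\omega$-bounded. Let $y,x^1,x^2,\ldots\in\ell_\infty(X)$ satisfy $\mu(y-\sum_{k\leq m}x^k)\to0$ and $s:=\sum_k\beta(x^k)<\infty$. Fix $\epsilon>0$ and write $x^k=g^k+u^k$ in $\ell_\infty(Z)$, where $g^k$ is small and $\|u^k\|\leq\beta(x^k)+2^{-k}\epsilon$. The series $u:=\sum_k u^k$ converges in $\ell_\infty(Z)$ and $\|u\|\leq s+\epsilon$. For every $m$ we have
$$
	y-u=\Big(y-\sum_{k\leq m}x^k\Big)+\sum_{k\leq m}g^k-\sum_{k>m}u^k.
$$
Letting $m\to\infty$, we get $\mu(y-u)=0$. So $y-u$ is a small sequence in~$Z$, and its range lies in $nG+\epsilon B_Z$ for some~$n$. Hence $\beta(y)\leq s+2\epsilon$.

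(ii)$\impli$(iii): Let $(M_n)_{n\in\N}$ be a $\sigma$-subadditive scale with gauge~$\beta$, and let $C\geq1$ satisfy $\omega(M_n)<C$ for all~$n$.

{\em Step 1. The space $Z$.} By Lemma~\ref{lem:DFJP}, for each $n$ there exist a Banach space $R_n$ with small unit ball, an operator $\iota_n:R_n\to\ell_\infty(B_{X^*})$ with $\|\iota_n\|\leq1$, and a bounded map $s_n:M_n\to R_n$ such that $\|x-\iota_n(s_n(x))\|\leq C$ for all $x\in M_n$. Let $(e_x)_{x\in M_n}$ be the unit vectors of $\ell_1(M_n)$. Define operators $Q_n:\ell_1(M_n)\to X$ and $S_n:\ell_1(M_n)\to R_n$ by $Q_ne_x:=x$ and $S_ne_x:=s_n(x)$. Then
\begin{equation}\label{eqn:Q}
	\|Q_na\|\leq C\|a\|+\|S_na\|
	\quad\text{for all $a\in\ell_1(M_n)$.}
\end{equation}
Let $V_n:=\ell_1(M_n)\oplus R_n$, with the norm $\|(a,r)\|:=C\|a\|+\|r\|$, and let $N_n\sub V_n$ be the graph of~$S_n$. Put $V:=(\bigoplus_n V_n)_{\ell_1}$ and $N:=(\bigoplus_n N_n)_{\ell_1}\sub V$. By~\eqref{eqn:Q}, the formula
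$$
	q\big((a_n,S_na_n)_{n\in\N}\big):=\sum_{n\in\N}Q_na_n
$$
defines an operator $q:N\to X$ with $\|q\|\leq1$. We form the push-out
$$
	Z:=(X\oplus_1 V)\big/\{(-qv,v): \, v\in N\}
$$
and write $[x,f]$ for the class of $(x,f)$. Since $\|x-qv\|+\|v\|\geq\|x\|$ for $v\in N$, the map $x\mapsto[x,0]$ is an isometry, by which we identify $X$ with a subspace of~$Z$. The operator $\pi[x,f]:=f+N$ identifies $Z/X$ isometrically with
$$
	V/N=\Big(\bigoplus_{n\in\N}V_n/N_n\Big)_{\ell_1}.
$$
We regard each $V_n$ as a subspace of~$V$ and define $J_n:R_n\to Z$ by $J_nr:=[0,(0,r)]$. As $V_n$ is the topological direct sum of $N_n$ and $\{0\}\times R_n$, the operator $\pi J_n$ is an isomorphism from $R_n$ onto $V_n/N_n$. So $Z/X$ has the form stated in~(iii). It remains to prove that $Z$ is strongly generated.

The sets $H_n:=n\sum_{i\leq n}J_i(B_{R_i})$ are small, absolutely convex and increasing. Let $\beta_Z$ be the gauge of the scale $(H_n+B_Z)_{n\in\N}$ in~$Z$. Note that $\beta_Z(H_n)=0$ for all~$n$.

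{\em Step 2. We have $\beta\leq\beta_Z\leq C\beta$ on bounded subsets of~$X$.} For $x\in M_n$ we can write
$$
	[x,0]=[0,(e_x,S_ne_x)]=[0,(e_x,0)]+J_n(s_n(x)).
$$
Hence $M_n\sub C(H_m+B_Z)$ for some~$m$, and the second inequality follows.

For the first one, it suffices to show that $X\cap(H_n+B_Z)\sub\lambda M_n$ for all $n\in\N$ and $\lambda>1$. Let $x\in X\cap(H_n+B_Z)$. Then there exist $f=((0,r_i))_{i\in\N}\in V$, with $r_i=0$ for $i>n$, and $v=(a_i,S_ia_i)_{i\in\N}\in N$ such that $\|x-qv\|+\|v-f\|<\lambda$. The Minkowski functional $p_n$ of~$M_n$ is dominated by the norm of~$X$, and $p_n(Q_ia_i)\leq\|a_i\|$ for $i\leq n$. Using~\eqref{eqn:Q} for $i>n$, we obtain
\begin{align*}
	p_n(x)&\leq\|x-qv\|+\sum_{i\leq n}\|a_i\|+\sum_{i>n}\big(C\|a_i\|+\|S_ia_i\|\big)\\
	&\leq\|x-qv\|+\|v-f\|<\lambda.
\end{align*}

{\em Step 3. We have $\beta_Z(z)=0$ for every small sequence $z\in\ell_\infty(Z)$.} Fix $m\in\N$. By Lemma~\ref{lem:tails}, there is $n$ such that the coordinates of $\pi(z_j)$ after the $n$-th have total norm less than~$2^{-m}$, for all~$j$. Lifting the first $n$ coordinates through the isomorphisms $\pi J_i$, we get a sequence $h^m$, with range in some~$H_{n'}$, such that ${\rm dist}(z_j-h^m_j,X)<2^{-m}$ for all~$j$. Choose $x^m\in\ell_\infty(X)$ with $\|z-h^m-x^m\|\leq2^{-m}$. Since $z$ and $h^m$ are small and $\beta_Z(h^m)=0$, we have
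$$
	\mu(x^m)\leq2^{1-m}
	\quad\text{and}\quad
	\beta_Z(z-x^m)\leq2^{-m}.
$$
Now $x^m-\sum_{k=m}^{l}(x^k-x^{k+1})=x^{l+1}$ and $\mu(x^{l+1})\to0$ as $l\to\infty$. By $\sigma$-subadditivity and Step~2,
$$
	\beta(x^m)\leq\sum_{k\geq m}\beta_Z(x^k-x^{k+1})\leq\sum_{k\geq m}(2^{-k}+2^{-k-1})=3\cdot2^{-m}.
$$
Using Step~2 again, we get $\beta_Z(z)\leq(1+3C)2^{-m}$ for all~$m$, as claimed.

By Step~3 and Lemma~\ref{lem:absorbing}(i), for each small $A\sub Z$ and each $0<\epsilon<1$ there is $n$ with $A\sub H_n+\epsilon B_Z$. Since $\|H_n\|\leq n^2$, the set $\bigcup_n n^{-3}H_n$ is small, and its closure strongly generates~$Z$.
\end{proof}

\section{The embedding problem and the three-space problem}\label{section:tree}

This section is devoted to the following two results.

\begin{theo}\label{theo:main}
There is a separable Banach space~$X$, with a $1$-unconditional finite-dimensional decomposition, such that:
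\begin{enumerate}
\item[(i)] $X$ is SWCG with respect to a separable superspace, and so it has properties $\KM$ and~$\KM_w$;
\item[(ii)] $X$ is not isomorphic to a subspace of any SWPG space, and so it is not isomorphic to a subspace of any SWCG space.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:3space}
There exist a separable Banach space $X$ failing property~$\KM_w$ and a subspace $Y\sub X$ with the Schur property such that $X/Y$ is isomorphic to~$\ell_2$. Consequently, none of the following is a three-space property: being SWCG, being SWPG, and the six properties in~\eqref{eqn:chain}.
\end{theo}

\subsection{A tree space}\label{subsection:E}

We identify each set $\tau\sub\N$ with its increasing enumeration $\tau_1<\tau_2<\cdots$, and we equip $\mathcal{P}(\N)$ with its usual compact metrizable topology. Let $\cT$ be the tree of all finite subsets of~$\N$. For $s\in\cT$ and $\tau\sub\N$, we write $s\preceq\tau$ if $s$ is an initial segment of~$\tau$. The set $[s]:=\{\tau\sub\N: s\preceq\tau\}$ is clopen, and $[s]\cap[t]=\emptyset$ if $s$ and $t$ are incomparable. The {\em children} of~$s$ are its immediate successors in~$\cT$. A {\em branch} is an infinite set $\sigma\sub\N$, and $\sigma|m:=\{\sigma_1,\dots,\sigma_m\}$.

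Call a set $A\sub\cT$ {\em $0$-split} if it is non-empty. Call it {\em $(r+1)$-split} if there are incomparable $s,t\in\cT$ such that $A\cap[s]$ and $A\cap[t]$ are both $r$-split. (This is the recursion defining the Horton--Strahler number of a tree.) Supersets of $r$-split sets are $r$-split. For $r\in\N$, let $\cA_r$ be the family of all finite antichains of~$\cT$ which are not $(r+1)$-split. These families are hereditary and increase with~$r$. For $y\in c_{00}(\cT)$ define
$$
	|y|_r:=\sup_{A\in\cA_r}\sum_{t\in A}|y(t)|
	\qquad\text{and}\qquad
	\|y\|_E:=\sum_{r=1}^\infty2^{-r}|y|_r.
$$
Let $E$ be the completion of $c_{00}(\cT)$ under $\|\cdot\|_E$. The unit vectors $(e_t)_{t\in\cT}$ form a normalized $1$-unconditional basis of~$E$, with the following properties:
\begin{enumerate}
\item[(E1)] For each branch $\sigma$, the sequence $(e_{\sigma|m})_{m\in\N}$ is isometrically equivalent to the usual basis of~$c_0$. In particular, it is weakly null.
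\item[(E2)] For each $u\in\cT$, the vectors $e_t$, where $t$ runs over the children of~$u$, form an $\ell_1$-sequence with constant~$1$.
\end{enumerate}
Indeed, (E1) holds because an antichain meets a chain at most once. As to (E2), if $[s]$ contains two children of~$u$, then $s\preceq u$. Any two such nodes~$s$ are comparable, so every finite set of children of~$u$ belongs to~$\cA_1$.

The reason for using all the families $\cA_r$ at once is the next result: a sequence which is not null for $|\cdot|_r$ and has small coordinates along the branches is detected as non-weakly null by $|\cdot|_{r+1}$.

\begin{pro}\label{pro:key}
Let $(y_n)_{n\in\N}$ be a weakly null sequence in~$E$ such that
\begin{equation}\label{eqn:branch}
	\lim_{n\to\infty}\,\sup_{t\preceq\sigma}|y_n(t)|=0
	\quad\text{for every branch $\sigma$.}
\end{equation}
Then $\|y_n\|_E\to0$.
\end{pro}
\begin{proof}
Suppose not. After passing to a subsequence and restricting each $y_n$ to a suitable finite set, we may assume that the $y_n$'s have pairwise disjoint finite supports and that $\|y_n\|_E\geq2c>0$ for all~$n$. The map $y\mapsto(2^{-r}y)_{r\in\N}$ embeds $E$ isometrically into the $\ell_1$-sum of the completions of the spaces $(c_{00}(\cT),|\cdot|_r)$. By Lemma~\ref{lem:tails}, there is $r\in\N$ with $\sum_{i\leq r}2^{-i}|y_n|_i\geq c$ for all~$n$, and so $|y_n|_r\geq c$. Choose $A_n\in\cA_r$, contained in the support of~$y_n$, with $\sum_{t\in A_n}|y_n(t)|\geq c$. Let $\nu_n$ be the measure on $\mathcal{P}(\N)$ which is carried by~$A_n$ and gives mass $|y_n(t)|$ to each $t\in A_n$. Its total mass lies between $c$ and $2^r\|y_n\|_E$. So we may assume that $(\nu_n)_{n\in\N}$ is $w^*$-convergent to a non-zero positive measure~$\nu$.

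{\em Step 1. The measure $\nu$ has an atom.} Assume the contrary. If $\nu([s])>0$, then $[s]$ contains uncountably many points of the support of~$\nu$, and among them two different branches. Hence $s$ has two incomparable extensions $t,t'\in\cT$ with $\nu([t])>0$ and $\nu([t'])>0$. Also, $A_n\cap[s]\neq\emptyset$ for all large~$n$, because $\nu_n([s])\to\nu([s])$. By induction on~$k$ it follows that, whenever $\nu([s])>0$, the set $A_n\cap[s]$ is $k$-split for all large~$n$. For $s=\emptyset$ and $k=r+1$ this contradicts $A_n\in\cA_r$.

{\em Step 2. Gluing the antichains.} Let $\tau\sub\N$ satisfy $\nu(\{\tau\})=2a>0$, and consider the chain $P:=\{t\in\cT:t\preceq\tau\}$. Each $A_n$ meets $P$ at most once, so $\nu_n(P)\to0$. Here we use~\eqref{eqn:branch} if $\tau$ is infinite, and the disjointness of the supports if $\tau$ is finite. For each~$m$, the set
$$
	O_m:=\{\rho\sub\N: \, \rho\cap[1,m]=\tau\cap[1,m]\}
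$$
is a clopen neighbourhood of~$\tau$, hence $\nu_n(O_m\setminus P)\geq a$ for all large~$n$. We can therefore choose inductively $m_1<m_2<\cdots$ and $n_1<n_2<\cdots$ such that the sets
$$
	B_k:=(A_{n_k}\cap O_{m_k})\setminus P
$$
satisfy $\nu_{n_k}(B_k)\geq a$ and $t\sub[1,m_{k+1}]$ for all $t\in B_k$.

Let $k<l$, and suppose that $s\in\cT$ is an initial segment of both $t\in B_k$ and $t'\in B_l$. Then $s\sub[1,m_l]$, so $s\preceq t'\cap[1,m_l]=\tau\cap[1,m_l]$ and $s\in P$. In other words,
\begin{equation}\label{eqn:one}
	\text{if $s\in\cT\setminus P$, then $[s]$ meets at most one of the sets $B_k$.}
\end{equation}
Fix $l\in\N$ and put $B:=B_1\cup\dots\cup B_l$. The $B_k$'s are antichains disjoint from~$P$, so $B$ is an antichain by~\eqref{eqn:one}. Of two incomparable nodes at least one, say~$s$, is outside~$P$. By~\eqref{eqn:one}, $B\cap[s]$ is then contained in a single $A_{n_k}$, and so it is not $(r+1)$-split. Hence $B\in\cA_{r+1}$. As the supports are disjoint, for all scalars $c_1,\dots,c_l$ we get
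$$
	\Big\|\sum_{k=1}^l c_ky_{n_k}\Big\|_E\geq2^{-r-1}\sum_{k=1}^l|c_k|\,\nu_{n_k}(B_k)\geq2^{-r-1}a\sum_{k=1}^l|c_k|.
$$
Thus $(y_{n_k})_{k\in\N}$ is an $\ell_1$-sequence, although it is weakly null.
\end{proof}

We shall combine (E1) and (E2) through a diagonal argument of a standard kind (compare the proof of \cite[Theorem~3.23]{rod}).

\begin{lem}\label{lem:diagonal}
Let $N\sub\N$ be infinite, and let $\cT_1,\cT_2,\ldots$ be subsets of~$\cT$. Suppose that for each branch $\sigma\sub N$ there is $n$ with $\{\sigma|m:m\in\N\}\sub\cT_n$. Then some $\cT_n$ contains infinitely many children of a single node.
\end{lem}
\begin{proof}
Otherwise we can choose recursively $\sigma_1<\sigma_2<\cdots$ in~$N$ so that $\sigma|n\notin\cT_n$ for all~$n$.
\end{proof}

\subsection{The three-space problem}\label{subsection:3space}

The device of adding $\ell_1$ in order to make an operator surjective is borrowed from Castillo and Gonz\'{a}lez~\cite{cas-gon}.

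\begin{proof}[Proof of Theorem~\ref{theo:3space}]
Let $W:=E\cap\ell_2(\cT)$, with the norm $\|w\|_E+\|w\|_2$. It is a subspace of $E\oplus_1\ell_2(\cT)$. We claim that $W$ fails property~$\KM_w$. Otherwise, let $M_{n,1}\sub W$ be as in Definition~\ref{defi:KM}. By (E1), $(e_{\sigma|m})_{m\in\N}$ is weakly null in~$W$ for every branch~$\sigma$, so Lemma~\ref{lem:diagonal} applies to the sets $\cT_n:=\{t:e_t\in M_{n,1}\}$. By (E2), some $M_{n,1}$ contains an $\ell_1$-sequence with constant~$1$. Then $\delta(M_{n,1})\geq2$, a contradiction.

Hence $X:=W\oplus\ell_1$ fails property~$\KM_w$, which is inherited by subspaces. Let $Q:\ell_1\to\ell_2(\cT)$ be a surjective operator, and let $Y$ be the kernel of the surjection
$$
	X\to\ell_2(\cT),\qquad(w,a)\mapsto w+Qa.
$$
Then $X/Y$ is isomorphic to~$\ell_2$. Let $((w_n,a_n))_{n\in\N}$ be weakly null in~$Y$. The Schur property of~$\ell_1$ gives $\|a_n\|\to0$, and so $\|w_n\|_2=\|Qa_n\|_2\to0$. By Proposition~\ref{pro:key}, also $\|w_n\|_E\to0$. Thus $Y$ has the Schur property.

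Finally, $Y$ and $X/Y$ are SWCG. So they have all the properties listed in the theorem, and each of these properties implies~$\KM_w$.
\end{proof}

\subsection{The embedding problem}\label{subsection:main}

We attach to each node $t\in\cT$ a string of $|t|$ additional coordinates. Put
$$
	\Gamma:=\{(t,i): \, t\in\cT,\ 0\leq i\leq|t|\}
$$
and let $(f_{t,i})_{(t,i)\in\Gamma}$ be the unit vectors of $c_{00}(\Gamma)$. For $x\in c_{00}(\Gamma)$, define $Rx\in c_{00}(\cT)$ and $Dx\in c_{00}(\Gamma)$ by $Rx(t):=x(t,0)$, $Dx(t,0):=0$ and
$$
	Dx(t,i):=\frac{x(t,i)-x(t,i-1)}{t_i}
	\quad\text{for $1\leq i\leq|t|$.}
$$
Throughout this subsection, $X$ is the completion of $c_{00}(\Gamma)$ under the norm
$$
	\|x\|:=\|x\|_2+\|Dx\|_1+\|Rx\|_E.
$$
We identify $X$, via $x\mapsto(x,Dx,Rx)$, with a subspace of
$$
	Z:=\ell_2(\Gamma)\oplus_1\ell_1(\Gamma)\oplus_1E.
$$
Convergence in~$Z$ implies coordinatewise convergence, so the elements of~$X$ are functions on~$\Gamma$ and the operators $D:X\to\ell_1(\Gamma)$ and $R:X\to E$ are still given by the formulas above. The spaces ${\rm span}\{f_{t,i}:0\leq i\leq|t|\}$, for $t\in\cT$, form a $1$-unconditional finite-dimensional decomposition of~$X$.

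\begin{lem}\label{lem:cc}
The operators $D$ and $R$ are completely continuous.
\end{lem}
\begin{proof}
Let $(x_n)_{n\in\N}$ be a weakly null sequence in~$B_X$. Then $\|Dx_n\|_1\to0$ by the Schur property. Fix a branch~$\sigma$ and $k\in\N$. Let $t\preceq\sigma$ with $|t|\geq k$. Since $\|x_n\|_2\leq1$, there is $1\leq i\leq k$ with $|x_n(t,i)|\leq k^{-1/2}$. Hence
$$
	|x_n(t,0)|\leq|x_n(t,i)|+\sum_{l=1}^i\sigma_l\,|Dx_n(t,l)|\leq k^{-1/2}+\sigma_k\|Dx_n\|_1.
$$
For each of the finitely many $t\preceq\sigma$ with $|t|<k$, we have $x_n(t,0)\to0$. Therefore $\limsup_n\sup_{t\preceq\sigma}|Rx_n(t)|\leq k^{-1/2}$. As $k$ and $\sigma$ are arbitrary, Proposition~\ref{pro:key} yields $\|Rx_n\|_E\to0$.
\end{proof}

\begin{lem}\label{lem:no-scale}
The space $X$ has no $\mu$-bounded $\sigma$-subadditive scale.
\end{lem}
\begin{proof}
Suppose that $(M_n)_{n\in\N}$ is such a scale, with gauge~$\beta$. Fix $\eta>0$ with $\eta\sup_n\mu(M_n)<2$. For $j\in\N$, let
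$$
	F_j:=\{f_{t,i}: \, t\in\cT,\ 1\leq i\leq|t|,\ t_i=j\}.
$$
These sets are pairwise disjoint, and each $d\in F_j$ satisfies $Rd=0$ and $\|Dd\|_1\leq2/j$. So every sequence in $\prod_jF_j$ differs by a norm null sequence of~$Z$ from an orthonormal sequence of~$\ell_2(\Gamma)$, and hence it is weakly null. By Lemma~\ref{lem:absorbing}, $\beta(F_j)\to0$. Choose an infinite set $N\sub\N$ such that
$$
	\sum_{j\in N}\beta(F_j)<\eta.
$$

Fix a branch $\sigma\sub N$. Define $y,x^1,x^2,\ldots\in\ell_\infty(X)$ by
$$
	y_m:=f_{\sigma|m,0},
	\qquad
	x^k_m:=\begin{cases}-f_{\sigma|m,k}&\text{if $m\geq k$,}\\0&\text{if $m<k$.}\end{cases}
$$
Then $\beta(x^k)\leq\beta(F_{\sigma_k})$. For $m>k$, the $m$-th term of $y-\sum_{i=1}^kx^i$ is $v_m:=\sum_{i=0}^kf_{\sigma|m,i}$. The differences defining $Dv_m$ vanish except at $(\sigma|m,k+1)$, so
$$
	\|Dv_m\|_1=\frac{1}{\sigma_{k+1}}
	\quad\text{and}\quad
	Rv_m=e_{\sigma|m}.
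$$
For fixed~$k$, the $v_m$'s are bounded and disjointly supported in~$\ell_2(\Gamma)$. Together with (E1), this shows that $((v_m,0,Rv_m))_{m>k}$ is weakly null in~$Z$. By Lemma~\ref{lem:mu},
$$
	\mu\Big(y-\sum_{i=1}^kx^i\Big)\leq\frac{2}{\sigma_{k+1}}\longrightarrow0
	\quad\text{as $k\to\infty$.}
$$
Now $\sigma$-subadditivity gives $\beta(y)\leq\sum_k\beta(F_{\sigma_k})<\eta$. So there is $n$ such that $f_{\sigma|m,0}\in\eta M_n$ for all~$m$.

Thus Lemma~\ref{lem:diagonal} applies to the sets $\cT_n:=\{t:f_{t,0}\in\eta M_n\}$. Since $Rf_{t,0}=e_t$ and $\|R\|\leq1$, it follows from (E2) that some $\eta M_n$ contains an $\ell_1$-sequence with constant~$1$. Then $\eta\,\mu(M_n)\geq2$, contrary to the choice of~$\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
(i) Let $L$ be a norm compact absolutely convex subset of the separable space $\ell_1(\Gamma)\oplus_1E$ whose linear span is dense. The set $G:=B_{\ell_2(\Gamma)}\times L$ is weakly compact in~$Z$. Let $A\sub X$ be weakly compact and $\epsilon>0$. By Lemma~\ref{lem:cc}, the set $\{(Dx,Rx):x\in A\}$ is norm compact, so it lies within distance~$\epsilon$ of~$nL$ for all large~$n$. Hence $A\sub nG+\epsilon B_Z$ for all large~$n$.

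(ii) Apply Lemma~\ref{lem:no-scale} and the implication (i)$\impli$(ii) of Theorem~\ref{theo:characterization} in the precompact case.
\end{proof}

The cancellation in $Dv_m$ is essential to this argument, and we do not know the answer to the following.

\begin{question}
Let $X$ be a Banach space with an unconditional basis which is SWCG with respect to some superspace. Does $X$ embed into a SWCG space?
\end{question}

\section{Strong generation with respect to a superspace}\label{section:far}

By Theorem~\ref{theo:main}, $\sigma$-subadditivity cannot be weakened to absorption in Theorem~\ref{theo:characterization}. We now show that $\omega$-boundedness cannot be weakened to $\mu$-boundedness. The same construction answers \cite[Question~3.11]{rod}.

\begin{theo}\label{theo:far}
There exist separable weakly sequentially complete Banach spaces $X_1$, $X_2$ and $X_3$ such that:
\begin{enumerate}
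\item[(i)] $X_1$ has property~$\KM$ and is a subspace of a SWPG space, but it is not SWCG with respect to any superspace;
\item[(ii)] $X_2$ has property~$\KM_w$, but it is not SWPG with respect to any superspace;
\item[(iii)] $X_3$ is a subspace of a SWPG space, and so it has property~$\KM_w$, but it fails property~$\KM$.
\end{enumerate}
Moreover, $X_1$ (in the compact case) and $X_2$ (in the precompact case) have $\mu$-bounded $\sigma$-subadditive scales.
\end{theo}

\subsection{Sets which are far from small sets}\label{subsection:far}

Astala and Tylli~\cite{ast-tyl} showed that the distance from a set to the weakly compact subsets of the given space is not controlled by~$\gamma$. We need sets for which this happens in all superspaces at once. In the compact case they come from the interlacing argument used by Kalton~\cite{kal} in the nonlinear theory of reflexive spaces.

\begin{lem}\label{lem:interlacing}
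In the compact case, for each $k\in\N$ there exist a countable compact space~$K$ and a countable set $A\sub B_{C(K)}$ with $\gamma(A)\leq2/k$ and $\omega(A)\geq1/2$.
\end{lem}
\begin{proof}
Let $K:=\{b\sub\N:|b|\leq k\}$, with the convention $b_i:=\infty$ for $i>|b|$. For $a\sub\N$ with $|a|=k$ and $b\in K$, put $f_a(b):=i/k$, where $i\in\{0,\dots,k\}$ is the largest integer such that
$$
	a_1<b_1<a_2<b_2<\dots<a_i<b_i.
$$
This value depends only on $b\cap[1,a_k]$, so $f_a\in C(K)$. Let $A$ be the set of all $f_a$'s.

Since $K$ is countable, $C(K)^{**}=\ell_\infty(K)$ and every $f\in\overline{A}^{w^*}$ is the pointwise limit of a sequence $(f_{a^n})_{n\in\N}$. Passing to a subsequence, we find $0\leq l\leq k$ such that $a^n_i$ is independent of~$n$ for $i\leq l$, and $a^n_i\to\infty$ for $i>l$. The continuous function $h:=\min\{f_{a^n},l/k\}$ does not depend on~$n$. For fixed $b\in K$, the inequality $f_{a^n}(b)\geq(l+2)/k$ requires $a^n_{l+1}<b_{l+1}<\infty$, and so it fails for large~$n$. Hence $\|f-h\|\leq1/k$. By~\eqref{eqn:AC}, $\gamma(A)\leq2/k$.

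Let $\theta>\omega(A)$. By Lemma~\ref{lem:DFJP}, applied in $\ell_\infty(K)$, there exist a reflexive space~$R$ and bounded maps $u$ and $v$, with values in $R$ and $R^*$, such that $|f_a(b)-\langle u(a),v(b)\rangle|\leq\theta$ for all $k$-element sets $a$ and~$b$. Take weak limits along a free ultrafilter on~$\N$ to define $\bar u:=\lim_{a_1}\cdots\lim_{a_k}u(a)$ and $\bar v:=\lim_{b_1}\cdots\lim_{b_k}v(b)$. The duality is separately weakly continuous, so both iterated limits
$$
	\lim_{a_1}\lim_{b_1}\cdots\lim_{a_k}\lim_{b_k}
	\qquad\text{and}\qquad
	\lim_{b_1}\cdots\lim_{b_k}\lim_{a_1}\cdots\lim_{a_k}
$$
of $\langle u(a),v(b)\rangle$ are equal to $\langle\bar u,\bar v\rangle$. The corresponding limits of $f_a(b)$ are $1$ and~$0$. Hence $\theta\geq1/2$.
\end{proof}

These sets are weakly precompact, so the precompact case needs a different idea. The next result is related to the theorem of Alon, Hanneke, Holzman and Moran~\cite{alo-alt} that a family of partial Boolean functions of finite VC dimension may have no extension to a family of total Boolean functions of finite VC dimension. We need to exclude real-valued approximants, and to find an infinite $\ell_1$-sequence in them; our proof does not use their method.

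\begin{pro}\label{pro:shatter}
In the precompact case, for each $k\in\N$ there exist a compact metrizable space~$K$ and a countable set $A\sub B_{C(K)}$ with $\delta(A)\leq1/k$ and $\omega(A)\geq1/2$.
\end{pro}
\begin{proof}
Write $\Omega:=\{0,\dots,k\}^\N$. Say that $S\sub\Omega$ {\em shatters} a finite set $I\sub\N$ if there is an integer $r\geq0$ such that, for every $J\sub I$, some $s\in S$ satisfies $s\geq r+2$ on~$J$ and $s\leq r$ on $I\setminus J$. There are countably many finite sets of finitely supported elements of~$\Omega$ which shatter no two-element set. List them as $S_1,S_2,\dots$, each one appearing infinitely often. Define
$$
	K:=\{b\in\Omega: \, b\chi_{[1,n)}\in S_n \text{ for every $n$ with } b(n)\neq0\}.
$$
This is a closed subset of~$\Omega$ which contains~$0$, and $b\chi_{[1,p]}\in K$ whenever $b\in K$ and $p\in\N$. Put $f_n(b):=b(n)/k$ and $A:=\{f_n:n\in\N\}\sub B_{C(K)}$.

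{\em Step 1. We have $\delta(A)\leq1/k$.} If $K$ shattered a set $\{n_1<n_2<n_3\}$, then, considering the sets $J$ which contain~$n_3$, we would find that $S_{n_3}$ shatters $\{n_1,n_2\}$. So $K$ shatters no three-element set. By Rosenthal's theorem \cite[Theorem~2]{ros}, a sequence of pairs of disjoint sets $(U_n,V_n)$ has a subsequence which is either Boolean independent or such that no point lies both in infinitely many $U_n$'s and in infinitely many $V_n$'s. Apply this to the pairs $(\{b\in K:b(n)\leq r\},\{b\in K:b(n)\geq r+2\})$, successively for $r=0,\dots,k-2$. We see that every sequence in~$A$ has a subsequence $(\varphi_j)_{j\in\N}$ with $\limsup_j\varphi_j-\liminf_j\varphi_j\leq1/k$ on~$K$. For every $\nu\in B_{C(K)^*}$, dominated convergence gives
$$
	\lim_{m\to\infty}\sup_{i,j\geq m}|\nu(\varphi_i-\varphi_j)|
	\leq\int_K\lim_{m\to\infty}\sup_{i,j\geq m}|\varphi_i-\varphi_j|\,d|\nu|\leq\frac1k.
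$$

From now on we assume that $\omega(A)<\theta<1/2$, and look for a contradiction.

{\em Step 2. There are functions $g_n:K\to\mathbb{R}$ such that:}
\begin{enumerate}
\item[(a)] $|g_n-f_n|\leq\theta$ for all~$n$;
\item[(b)] every subsequence of $(g_n)_{n\in\N}$ has a pointwise convergent subsequence;
\item[(c)] for all $n$ and $\eta>0$, each non-empty open set $O\sub K$ contains a non-empty open set on which the oscillation of~$g_n$ is at most~$\eta$.
\end{enumerate}
Indeed, there is a weakly precompact sequence $(\tilde g_n)_{n\in\N}$ in $\ell_\infty(K)$ with $\|\tilde g_n-f_n\|\leq\theta$. Let $L$ be the closure of $\{(b,(\tilde g_n(b))_{n\in\N}):b\in K\}$ in $K\times[-1,2]^\N$, and let $\pi:L\to K$ be the first projection. By Zorn's lemma, there is a minimal closed set $L_0\sub L$ with $\pi(L_0)=K$. For each $b\in K$ choose a point $(b,(g_n(b))_{n\in\N})\in L_0$. Then (a) follows from the continuity of~$f_n$. For each~$b$ there is $\xi\in\ell_\infty(K)^*$, a $w^*$-limit of point evaluations, with $g_n(b)=\xi(\tilde g_n)$ for all~$n$; this gives~(b). To check~(c), take a non-empty relatively open set $O_1\sub L_0\cap\pi^{-1}(O)$ on which the $n$-th real coordinate has oscillation at most~$\eta$. The open set $K\setminus\pi(L_0\setminus O_1)$ is non-empty by minimality, and it has the required properties.

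{\em Step 3. A Cantor scheme.} Call a set $S\sub\Omega$ {\em thin} if, for every $m\in\N$, either the numbers $s(m)$, for $s\in S$, differ by at most~$1$, or all $s\in S$ with $s(m)\neq0$ agree on $[1,m)$. A thin set cannot shatter a set $\{m'<m\}$, since both alternatives would fail at~$m$. Put $c:=(1-2\theta)/k>0$. We construct integers $0=p_0<n_1<p_1<n_2<p_2<\cdots$ and, for each $l\geq0$, points $u_\alpha\in K$ indexed by $\alpha\in\{0,1\}^l$ and vanishing after~$p_l$. They will form a thin set $S^l:=\{u_\alpha:\alpha\in\{0,1\}^l\}$ and, for $l\geq1$, they will satisfy:
\begin{enumerate}
\item[(d)] $u_{\alpha0}$ and $u_{\alpha1}$ agree with $u_\alpha$ on $[1,p_{l-1}]$, for all $\alpha\in\{0,1\}^{l-1}$;
\item[(e)] $|g_{n_l}(b)-g_{n_l}(u_\alpha)|\leq1/l$ whenever $\alpha\in\{0,1\}^l$ and $b\in K$ agrees with $u_\alpha$ on $[1,p_l]$;
\item[(f)] $g_{n_l}(u_{\alpha1})-g_{n_l}(u_{\alpha0})\geq c$ for at least $2^{l-1}/k$ elements $\alpha\in\{0,1\}^{l-1}$.
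\end{enumerate}

Start with $u_\emptyset:=0$, and suppose that stage $l-1$ is complete. Since $S^{l-1}$ is thin, there is $n=n_l>p_{l-1}$ with $S_n=S^{l-1}$. Then $u_\alpha+j\chi_{\{n\}}\in K$ for all $\alpha\in\{0,1\}^{l-1}$ and $0\leq j\leq k$. We extend these finitely many points one at a time, using pairwise disjoint intervals, as follows. Set $p:=n$ initially. When the turn of $(\alpha,j)$ comes, apply~(c) to the set of all $b\in K$ which agree with $u_\alpha+j\chi_{\{n\}}$ on $[1,p]$. We get a point $w_{\alpha,j}$ of this set and $p'>p$ such that $g_n$ has oscillation at most~$1/l$ on the set of all $b\in K$ which agree with $w_{\alpha,j}$ on $[1,p']$. By truncating, we may assume that $w_{\alpha,j}$ vanishes after~$p'$. Now replace $p$ by~$p'$ and go to the next pair. Let $p_l$ be the final value of~$p$.

By (a), $g_n(w_{\alpha,k})-g_n(w_{\alpha,0})\geq1-2\theta$. So for each $\alpha$ there is $j<k$ with $g_n(w_{\alpha,j+1})-g_n(w_{\alpha,j})\geq c$. Fix one value of~$j$ which works for at least $2^{l-1}/k$ elements~$\alpha$, and put
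$$
	u_{\alpha0}:=w_{\alpha,j}
	\quad\text{and}\quad
	u_{\alpha1}:=w_{\alpha,j+1}
	\quad\text{for all $\alpha\in\{0,1\}^{l-1}$.}
$$
Conditions (d)--(f) hold. Let us check that $S^l$ is thin. At a coordinate $m<n$, the required alternative is inherited from~$S^{l-1}$. At $m=n$, only the values $j$ and $j+1$ occur. At a coordinate $m>n$, at most one element of~$S^l$ is non-zero. This completes the construction.

{\em Step 4. The contradiction.} For $\alpha\in\{0,1\}^\N$, let $\alpha|l$ denote its first $l$ terms. By~(d), there is $b_\alpha\in K$ which agrees with $u_{\alpha|l}$ on $[1,p_l]$ for all~$l$. Define $h_l(\alpha):=g_{n_l}(u_{\alpha|l})$. By~(e), $|h_l(\alpha)-g_{n_l}(b_\alpha)|\leq1/l$. So, by~(b), the uniformly bounded sequence of continuous functions $(h_l)_{l\in\N}$ has a pointwise convergent subsequence. This subsequence is Cauchy in $L_1(\mathbb{P})$, where $\mathbb{P}$ is the usual product probability on $\{0,1\}^\N$. However, if $l'<l$, then $h_{l'}$ depends only on the first $l-1$ coordinates, and (f) yields
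$$
	\int|h_l-h_{l'}|\,d\mathbb{P}\geq\frac{c}{2k}.
$$
This contradiction shows that $\omega(A)\geq1/2$.
\end{proof}

\subsection{From sets to spaces}\label{subsection:graph}

For each $k\in\N$, let $Y_k$ be a separable Banach space and $A_k=\{a_{k,n}:n\in\N\}\sub B_{Y_k}$. Put $Y:=(\bigoplus_{k\in\N}Y_k)_{\ell_2}$. Define operators $U_k:\ell_1(\N^2)\to Y_k$ by
$$
	U_kx:=k\sum_{n\in\N}x(k,n)a_{k,n},
$$
and write $Ux:=(U_kx)_{k\in\N}$. The {\em space associated with $(A_k)_{k\in\N}$} is
$$
	X:=\{x\in\ell_1(\N^2): \, Ux\in Y\},
	\qquad
	\|x\|:=\|x\|_1+\|Ux\|_Y.
$$
The map $x\mapsto(x,Ux)$ identifies $X$ with a closed subspace of $\ell_1(\N^2)\oplus_1Y$.

\begin{lem}\label{lem:graph}
Let $X$ be the space associated with $(A_k)_{k\in\N}$.
\begin{enumerate}
\item[(i)] $X$ is separable and weakly sequentially complete.
\item[(ii)] If $X$ has a $\nu$-bounded absorbing scale, where $\nu\in\{\mu,\omega\}$, then $\nu(A_k)\to0$.
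\item[(iii)] If $\mu(A_k)\leq2/k$ for all~$k$, then $X$ has a $\mu$-bounded $\sigma$-subadditive scale.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Separability is clear. A weakly Cauchy sequence $(x_j)_{j\in\N}$ in~$X$ converges in the norm of $\ell_1(\N^2)$ to some~$x$, and so $U_kx_j\to U_kx$ for each~$k$. Since $(Ux_j)_{j\in\N}$ is bounded in the $\ell_2$-sum~$Y$, we have $Ux\in Y$ and $Ux_j\to Ux$ weakly. Hence $x_j\to x$ weakly in~$X$.

(ii) Let $F_k:=\{\frac1ke_{k,n}:n\in\N\}$, where the $e_{k,n}$'s are the unit vectors. If $d_k\in F_k$ for all~$k$, then $\|d_k\|_1\to0$ and $Ud_k\in B_{Y_k}$, so $(d_k)_{k\in\N}$ is weakly null. By Lemma~\ref{lem:absorbing}(ii) and~\eqref{eqn:domination}, $\nu(F_k)\to0$. The operator $U_k:X\to Y_k$ has norm at most~$1$ and maps $F_k$ onto~$A_k$, hence $\nu(A_k)\to0$.

(iii) Let $P_m$ be the projection of~$Y$ onto its first $m$ summands. We first observe that
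\begin{equation}\label{eqn:l2}
	\mu(B)\leq2\sup_{m}\mu(P_m(B))
	\quad\text{for every bounded set $B\sub Y$.}
\end{equation}
For $\delta$ this follows by diagonalizing over~$m$, since $P_m^*y^*\to y^*$ in norm for every $y^*\in Y^*$. For~$\gamma$, note that $P_m^{**}y^{**}\to y^{**}$ in norm for every $y^{**}\in Y^{**}$; hence $\wk(B)\leq\sup_m\wk(P_m(B))$, and \eqref{eqn:AC} applies.

Let $B\sub X$ be bounded, with $\|x\|_1\leq1$ for all $x\in B$. Then $P_mU(B)$ lies in $\overline{\aco}(\bigcup_{k\leq m}kA_k)$, so $\mu(P_mU(B))\leq2\kappa$ by Lemma~\ref{lem:mu}. From~\eqref{eqn:l2} we get $\mu(U(B))\leq4\kappa$, and therefore $\mu(B)\leq2+4\kappa$. Consider now the scale
$$
	M_n:=\big\{x\in nB_X: \, \|x\chi_{\N^2\setminus[1,n]^2}\|_1\leq1\big\}.
$$
Each $M_n$ lies in the sum of a bounded finite-dimensional set and a set $B$ as above. So the scale is $\mu$-bounded.

We claim that its gauge satisfies $\beta\leq\mu$. Let $B\sub X$ be bounded and $\beta(B)>\lambda>0$. For all large~$n$ there is $x\in B$ with $\|x\chi_{\N^2\setminus[1,n]^2}\|_1>\lambda$. So we can find $x_j\in B$ and pairwise disjoint finite sets $I_j\sub\N^2$ with $\|x_j\chi_{I_j}\|_1>\lambda$. By Rosenthal's disjointification lemma (see \cite[p.~18, Lemma~1]{die-uhl}), after passing to a subsequence we have $\sum_{i\neq j}\|x_j\chi_{I_i}\|_1<\lambda/2$ for all~$j$. Then $(x_j)_{j\in\N}$ is an $\ell_1$-sequence with constant~$\lambda/2$, and so $\mu(B)\geq\lambda$. This proves the claim. Consequently,
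$$
	\beta(y)\leq\sum_{k=1}^m\beta(x^k)+\mu\Big(y-\sum_{k=1}^mx^k\Big)
$$
for all $y,x^1,\dots,x^m\in\ell_\infty(X)$, and the scale is $\sigma$-subadditive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:far}]
Let $X_1$ and $X_2$ be the spaces associated with the sets given, for $k=1,2,\dots$, by Lemma~\ref{lem:interlacing} and by Proposition~\ref{pro:shatter}, respectively. We work in the compact case for~$X_1$ and in the precompact case for~$X_2$. By Lemma~\ref{lem:graph}, each of them has a $\mu$-bounded $\sigma$-subadditive scale but no $\omega$-bounded absorbing scale. By Lemma~\ref{lem:absorbing}(i) and Proposition~\ref{pro:dictionary}, $X_1$ has property~$\KM$, $X_2$ has property~$\KM_w$, and neither is strongly generated with respect to a superspace.

Let $X_3$ be the space obtained when $Y_k=c_0$ and $A_k=\{\chi_{[1,n]}:n\in\N\}$ for all~$k$. The coordinate functionals show that $\gamma(A_k)\geq1$. So $X_3$ fails property~$\KM$, by Lemma~\ref{lem:graph}(ii) and Proposition~\ref{pro:dictionary}(i).

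All three spaces are separable and weakly sequentially complete by Lemma~\ref{lem:graph}(i). For $X_1$ and~$X_3$, the space $Y$ has separable dual, so $B_Y$ is weakly precompact and $Y$ is SWPG. Hence the superspace $\ell_1(\N^2)\oplus_1Y$ is SWPG (see \cite[Proposition~3.19]{rod}).
\end{proof}

\end{document}
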